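\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\dens}{\overline{\operatorname{dens}}}
\DeclareMathOperator{\hw}{hw}

\title{Hasse--Witt operators of cyclic covers and $G$-functions modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Frobenius on the top coherent cohomology of the cyclic covers $y^Q=f$ of a fixed variety over a number field, as the prime varies. We treat sufficiently positive Lefschetz pencils on arbitrary smooth projective varieties, pencils with a maximally degenerate fibre, and Laurent polynomials whose Newton polytope has the origin in its interior. For every large $Q$, we show that the rank of Frobenius is at least $Q^{1-\eps}$ outside a set of primes of logarithmic density at most $\eps$. The dimension of the cohomology group is of order $Q$. This proves, for these covers and in every dimension, the non-vanishing predicted by the weak ordinarity conjecture.
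\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over a number field. A basic invariant of its reduction at a good prime $\p$ is the Hasse--Witt operator, i.e.\ the action of Frobenius on $H^d(X_\p,\mathcal{O})$. We write $\hw_\p(X)$ for its rank. The weak ordinarity conjecture \cite{MS} predicts that this operator is bijective for infinitely many $\p$. In dimension at least three, it is an open problem even to show that it is non-zero for infinitely many $\p$ when $H^d(X,\mathcal{O})\neq 0$.

The difficulty depends on what is allowed to vary:
\begin{itemize}
\item If the prime is fixed and $X$ moves in a family, then the Hasse--Witt matrix satisfies the Picard--Fuchs equations \cite{Katz} and one can argue geometrically. For cyclic covers of the line in a fixed characteristic, see \cite{Bouw, Elkin}.
\item If $X$ is fixed and the prime varies, then the classical method combines the Weil bounds with the Chebotarev density theorem, as in the cases of abelian and K3 surfaces \cite{Ogus, BZ}. It uses the fact that a trace of Frobenius which is divisible by $p$ can take only boundedly many values. This fails in weight at least three.
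\end{itemize}

Recently, Wang, Yi and Zhang \cite{WYZ} proved that $p\nmid\tau(p)$ for a positive proportion of primes. Following an observation in \cite[\S 15.5]{CDT}, they detect these primes in the denominators of $\tau(n)/n$, which they bound from below using a determinant. Determinants were also used by Matsusaka \cite{Matsusaka} and Bachmann \cite{Bachmann} to prove non-vanishing results for finite zeta values and Fermat quotients. These works concern particular modular forms or harmonic sums. The aim of this article is to prove a non-vanishing theorem which holds for arbitrary Picard--Fuchs equations, and to apply it to cyclic covers of any dimension.

\subsection{The main results}

Let $Y$ be a smooth, projective, geometrically connected variety of dimension $d\geq1$ over a number field $K\subset\C$, and let $f\in K(Y)$ be non-constant. For $Q\geq 1$, let $Y_Q$ be a smooth projective model of the cover $y^Q=f$ (which may be disconnected). For a set $S$ of prime numbers, we denote its upper logarithmic density by
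\[
\dens(S)=\limsup_{x\to\infty}\frac{1}{\log x}\sum_{p\in S,\ p\leq x}\frac{\log p}{p}.
\]

\begin{theoremx}\label{ThmA}
Suppose that we are in one of the following situations.
\begin{enumerate}
\item We have $d\geq2$ and $f=\sigma_0/\sigma_1$, where $\sigma_0,\sigma_1$ define two smooth members of a Lefschetz pencil in a very ample line bundle $\mathcal{A}$ with $H^0(Y,\Omega^d\otimes\mathcal{A})\neq0$.
\item The variety $Y$ is a compactification of $\mathbb{G}_m^d$, and $f$ is a Laurent polynomial whose Newton polytope has the origin in its interior.
\item The map $f\colon Y\to\mathbb{P}^1$ is a morphism, its reduced fibre $D$ over $\infty$ has simple normal crossings, and some section of $\Omega^d(\log D)$ has non-zero residue at a point where $d$ components of $D$ meet.
\end{enumerate}
Let $\eps>0$. Then for every sufficiently large $Q$ there is a set $S_Q$ of primes with $\dens(S_Q)\leq\eps$ such that
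\[
\hw_\p(Y_Q)\geq Q^{1-\eps}\qquad\text{for all }\p\mid p,\quad p\notin S_Q .
\]
In particular, for all but finitely many $Q$, the Hasse--Witt operator of $Y_Q$ is non-zero at infinitely many primes.
\end{theoremx}

\begin{remark}
The dimension of $H^d(Y_Q,\mathcal{O})$ is of order $Q$ (Remark \ref{RemGenus}), so the exponent is optimal up to $\eps$. The theorem applies to each individual $f$ and each large $Q$, with no averaging over either. For example, part (1) covers $y^Q=F/G$ whenever $F,G$ are smooth members of a Lefschetz pencil of hypersurfaces of degree at least $d+1$ in $\mathbb{P}^d$.
\end{remark}

\begin{remark}
We do not prove the weak ordinarity conjecture for $Y_Q$. Our method bounds the rank of the operator but says nothing about its iterates, so it does not produce unit roots of Frobenius either.
\end{remark}

The arithmetic input is a statement about the coefficients of $G$-functions, which we call \emph{$G$-sequences} (Definition \ref{DefG}). We say that a $G$-sequence is \emph{non-degenerate} if its set of zeros has density zero.

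\begin{theoremx}\label{ThmB}
Let $(a_n)_{n\geq0}$ be a non-degenerate $G$-sequence and let $\eps>0$. There is a constant $C$ such that, for all positive integers $Q$ and $b$,
\[
\limsup_{N\to\infty}\ \frac1N\sum_{0\leq n<N}\ \sum_{\substack{p>N,\ p\mid Qn+b\\ a_n\text{ is not a $p$-unit}}}\log p\ \leq\ \eps\log Q+C .
\]
\end{theoremx}

If $Q$ and $b$ are coprime, the same average without the condition on $a_n$ is at least $\log Q-O(1)$. So for large $Q$, most of the large prime factors of $Qn+b$ are prime to $a_n$.

We now sketch the proofs. The Hasse--Witt operator is dual to the Cartier operator $\Car$. If $\omega$ is a rational $d$-form on $Y$ and $mp=Qn+b$, then
\begin{equation}\label{EqCartier}
\Car(y^{-b}\omega)=y^{-m}\,\Car(f^n\omega).
\end{equation}
The sequence $\Car(f^n\omega)$ satisfies the reduction of a fixed recurrence, obtained from the Picard--Fuchs equation of $\omega$. Its initial values depend on $p$ in an unknown way. We eliminate them by taking a determinant of solutions at several multiples of $n$. This determinant is a $G$-sequence which does not depend on $p$, and we can apply Theorem \ref{ThmB} to it.

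For Theorem \ref{ThmB}, we divide $a_n$ by $Qn+b$. On generating series this is the operator $(Q\theta+b)^{-1}$, where $\theta$ is the Euler derivation. At the primes dividing $Q$ it has a rapidly convergent Mahler expansion, and this makes a suitable determinant highly divisible by $Q$. By the product formula, the determinant must then have a large denominator. Up to a bounded error, the only source of denominators is the set of large primes dividing $Qn+b$ but not $a_n$. Applied to $a_n$ alone, this argument detects a proportion $1/r$ of the large primes, where $r$ is the order of the recurrence. To bring the proportion close to $1$, we apply it simultaneously to the products of $a_n$ with all monomials of a large degree in the shifts of $a_n$.

Several of these ingredients have a history. Expanding a reciprocal $p$-adically is the basis of the proof of the Hadamard quotient theorem \cite{vdP}, and the use of Mahler expansions to evaluate analytic functions on a Gauss--Manin connection is developed for modular curves in \cite{GPR}. The passage to monomials and our zero estimate are difference analogues of steps in the Siegel--Shidlovskii method \cite{Shid}. The growth argument in Proposition \ref{PropPF} adapts that of Duistermaat and van der Kallen \cite{DvdK}.

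\subsection{Structure of the article}

In \S\ref{SecCovers} we state a more general form of Theorem \ref{ThmA} and check its hypotheses in the three situations above. In \S\ref{SecRec} we collect some results on recurrences. Theorem \ref{ThmB} is proved in \S\ref{SecDet} and applied in \S\ref{SecModp} to solutions of recurrences in characteristic $p$. We complete the proof of the main theorem in \S\ref{SecPF}.

\subsection{Notation and conventions}

\begin{itemize}
\item The letter $\p$ denotes a prime of $K$, with residue field $k_\p$ of characteristic $p$. ``Almost all'' means all but finitely many. An element of $K$ is a \emph{$p$-unit} if its valuation is zero at every $\p\mid p$.
\item The absolute values $|\cdot|_v$ of $K$ are normalised so that the product formula holds and so that, on $\Q$, their product over the places above a given place of $\Q$ is the usual absolute value. For a finite set $E\subset K$ we put $h(E)=\sum_v\log\max(1,\max_{x\in E}|x|_v)$.
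\item A \emph{germ} is a sequence in $K$ up to finitely many terms. Germs form a $K(X)$-algebra, equipped with the shift $(x_n)\mapsto(x_{n+1})$.
\item For an interval $I$ we write $|I|$ for its length and $QI$ for its dilate by $Q$.
\end{itemize}

\section{Cyclic covers and the main theorem}\label{SecCovers}

In this section we express the Hasse--Witt operator of $Y_Q$ in terms of forms on $Y$, state the main theorem, and deduce Theorem \ref{ThmA} from it. At almost all primes the rank $\hw_\p$ is a birational invariant, so we may change the models $Y$ and $Y_Q$ whenever it is convenient.

\subsection{Admissible forms}

\begin{definition}
Let $I\subset(0,1)$ be a non-empty open interval. A non-zero rational $d$-form $\omega$ on $Y$ is \emph{admissible on $I$} if $\int_{Y(\C)}|f|^{-2\tau}|\omega|^2<\infty$ for all $\tau\in I$.
\end{definition}

Recall that a rational form of top degree on a smooth projective variety is regular if and only if it is square integrable. So if $\omega$ is admissible on $I$, then $y^{-b}\omega$ is regular on $Y_Q$ for every integer $b\in QI$.

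\begin{remark}\label{RemGenus}
Suppose that $f$ is a morphism. Every regular $d$-form on $Y_Q$ is a sum of regular forms $y^{-b}\eta$, with $0\leq b<Q$ and $\eta$ rational on $Y$. For each of these, $\min(1,|f|^{-1})\,\eta$ is square integrable, so $\eta\in H^0(Y,\Omega^d(f^*\infty))$. Hence $h^{d,0}(Y_Q)=O(Q)$, and $h^{d,0}(Y_Q)\asymp Q$ if an admissible form exists.
\end{remark}

The Cartier operator acts on rational $d$-forms in characteristic $p$. It is additive, kills exact forms, commutes with generically \'etale pullback, and satisfies $\Car(g^p\eta)=g\,\Car(\eta)$. In particular $\Car(f^{n+p}\omega)=f\,\Car(f^n\omega)$, so the vanishing of $\Car(f^n\omega)$ depends only on $n$ modulo $p$.

\begin{lemma}\label{LemRank}
Let $\omega$ be admissible on $I$ and fix $Q$. For almost all $\p$, the rank $\hw_\p(Y_Q)$ is at least the number of integers $b\in QI$ such that $\Car(f^n\omega)\neq0$ on $Y_\p$ for $n\equiv-b/Q \pmod p$.
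\end{lemma}

\begin{proof}
By Serre duality, $\hw_\p(Y_Q)$ is the rank of $\Car$ on regular $d$-forms. For almost all $\p$, the forms $y^{-b}\omega$ with $b\in QI$ have regular reductions. Write $Qn+b=mp$. Then $y^{-b}\omega=y^{-mp}f^n\omega$, which gives \eqref{EqCartier}. Distinct $b$ give distinct classes $m$ modulo $Q$, and $1,y,\dots,y^{Q-1}$ are linearly independent over the function field of $Y_\p$. The non-zero forms among \eqref{EqCartier} are therefore linearly independent.
\end{proof}

\subsection{The main theorem}

\begin{definition}
We say that $\p$ is \emph{unobstructed} for $\omega$ if $\Car(f^n\omega)\neq0$ on $Y_\p$ for at least one $n\in\Z$.
\end{definition}

If $\p$ is obstructed, then $\Car$ kills all the forms $y^{-b}\omega$. Our main theorem says that, for most primes, this is the only obstruction.

\begin{theorem}\label{ThmMain}
Let $\omega$ be admissible on some interval and let $\eps>0$. For every sufficiently large $Q$ there is a set $S_Q$ of primes with $\dens(S_Q)\leq\eps$ such that $\hw_\p(Y_Q)\geq Q^{1-\eps}$ whenever $p\notin S_Q$ and $\p\mid p$ is unobstructed for $\omega$.
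\end{theorem}

The obstruction only involves the generic fibre of $f$. Let $s$ be the coordinate on $\mathbb{P}^1$, and write $\omega=\frac{df}{f}\wedge\xi$. This determines $\xi$ as a rational $(d-1)$-form on the generic fibre.

\begin{lemma}\label{LemExact}
For almost all $\p$, if $\p$ is obstructed then the reduction of $\xi$ is exact as a rational form over $k_\p(s)$.
\end{lemma}

\begin{proof}
For almost all $\p$ we have $df\neq0$ on $Y_\p$, so there is a $p$-basis $f,x_2,\dots,x_d$ of its function field. Write
\[
\xi=\sum_{a,\mathbf{c}} g_{a,\mathbf{c}}^p\, f^a x^{\mathbf{c}}\,\frac{dx_2}{x_2}\wedge\dots\wedge\frac{dx_d}{x_d}
\]
with all exponents in $[0,p)$. The vanishing of $\Car(f^{-a}\omega)$ means that $g_{a,0}=0$. The terms with $\mathbf{c}\neq0$ are exact over $k_\p(s)$.
\end{proof}

\subsection{Deduction of Theorem \ref{ThmA}}

In each case we must find an admissible form for which almost all primes are unobstructed.

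\subsubsection*{Lefschetz pencils}
Let $\sigma\neq 0$ be a section of $\Omega^d\otimes\mathcal{A}$ and put $\omega=\sigma/\sigma_1$. The divisors of $\sigma_0$ and $\sigma_1$ are smooth and meet transversally, and the singularity of $|f|^{-2\tau}|\omega|^2$ is at worst $|\sigma_0|^{-2\tau}|\sigma_1|^{2\tau-2}$. So $\omega$ is admissible on $(0,1)$.

Let $Z/K(s)$ be the generic member of the pencil. Then $\mathcal{H}=H^{d-1}_{\mathrm{dR}}(Z)$ is the direct sum of a constant part $\mathcal{H}_c\cong H^{d-1}_{\mathrm{dR}}(Y)\otimes K(s)$ and the vanishing part $\mathcal{H}_v$, which is the kernel of the Gysin map. The monodromy representation on $\mathcal{H}_v$ is absolutely irreducible \cite[Corollaire 5.5]{Deligne}. The form $\xi$ is the residue of $s\sigma/(\sigma_0-s\sigma_1)$, so it is regular on $Z$ and gives a non-zero class in $\mathcal{H}_v$. It follows that $h^{d-1,0}(Z)>h^{d-1,0}(Y)$, and that $\xi$ and its Gauss--Manin derivatives span $\mathcal{H}_v$.

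These two facts persist modulo almost all $\p$, as does the degeneration of the Hodge--de Rham spectral sequence. The conjugate spectral sequence then degenerates as well \cite[\S 2.3]{Katz}, so its edge map
\[
H^{d-1}_{\mathrm{dR}}(Z_\p)\longrightarrow H^0(Z_\p^{(p)},\Omega^{d-1})
\]
is surjective. This map is given by the Cartier operator of $Z_\p$ over $k_\p(s)$, so it kills every class which is exact at the generic point. If $\p$ is obstructed, then $\xi$ and all its derivatives are such classes, by Lemma \ref{LemExact}. The image of the edge map is then the image of $\mathcal{H}_c$. By functoriality this consists of restrictions of regular forms on $Y$, so it has dimension at most $h^{d-1,0}(Y)$. This is a contradiction.

\subsubsection*{The remaining cases}
In case (2), take for $Y$ the smooth projective toric variety of a fan refining the normal fan of the Newton polytope. Let $D$ be its boundary and let $\omega=\bigwedge_i dx_i/x_i$. In case (3), let $\omega$ be the given logarithmic form. In both cases $\omega$ has a non-zero residue at a zero-dimensional stratum of $D$. The residue of $\Car(\omega)$ is the $p$-th root of that of $\omega$, so almost all primes are unobstructed.

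Near any point of $Y(\C)$, choose coordinates in which $D=\{z_1\cdots z_k=0\}$, where $k\geq 0$. Then $f=g\prod_{i\leq k}z_i^{-e_i}$ with all $e_i\geq1$, where $g$ is holomorphic and does not vanish identically on $z_1=\dots=z_k=0$. (In case (2), on the chart of a maximal cone, $f$ is a vertex monomial times a polynomial with non-zero constant term. The $e_i$ are positive because the origin is interior.) We must integrate
\[
|g|^{-2\tau}\prod_{i\leq k}|z_i|^{2\tau e_i-2}.
\]
If $g$ is a unit, this is integrable for all $\tau>0$. Otherwise $k<d$, and after a linear change of $z_{k+1},\dots,z_d$ the function $g$ is a unit times a Weierstrass polynomial in $z_d$, of degree $w$ say. For $\tau<1/w$ the integral of $|g|^{-2\tau}$ over $z_d$ is bounded uniformly in the other variables, by H\"older's inequality. By compactness, $\omega$ is admissible on $(0,\tau_0)$ for some $\tau_0>0$. \qed

\section{Recurrences with polynomial coefficients}\label{SecRec}

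This section contains the general facts about sequences that are used in \S\ref{SecDet} and \S\ref{SecModp}.

\subsection{$G$-sequences}

A sequence is \emph{$P$-recursive} if the shifts of its germ span a finite-dimensional $K(X)$-vector space.

\begin{definition}\label{DefG}
A \emph{$G$-sequence} is a $P$-recursive sequence $(a_n)_{n\geq0}$ in $K$ such that $h(\{a_0,\dots,a_N\})=O(N)$. Equivalently, $\sum a_nz^n$ is a $G$-function.
\end{definition}

Sums, products and shifts of $G$-sequences are $G$-sequences, and so are their restrictions to arithmetic progressions. We will use the following theorem of B\'ezivin and Methfessel.

\begin{theorem}[{\cite{Bezivin, Methfessel}}]\label{ThmBM}
The set of zeros of a $P$-recursive sequence is the union of finitely many arithmetic progressions and a set of density zero.
\end{theorem}

In particular, a $G$-sequence which is not eventually zero has a non-degenerate restriction to some arithmetic progression.

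\subsection{A zero estimate}

Let $M\in\mathrm{GL}_r(K(X))$, and suppose that $M(n)$ is defined and invertible for all integers $n\geq n_0$. Let $\mathbf{v}(n)\in K^r$ be column vectors with $\mathbf{v}(n+1)=M(n)\mathbf{v}(n)$ for $n\geq n_0$. For a row vector $P\in K(X)^r$, put
\[
(\phi P)(X)=P(X+1)M(X).
\]
If $P$ has no pole at an integer $\geq n_0$, then $(\phi^jP)(n)\,\mathbf{v}(n)=P(n+j)\,\mathbf{v}(n+j)$ for all $n\geq n_0$ and $j\geq0$.

\begin{lemma}\label{LemZero}
Let $P\in K[X]^r$ be non-zero.
\begin{enumerate}
\item If $P(n)\mathbf{v}(n)=0$ for all large $n$, then this holds for all $n\geq n_0$.
\item Suppose that the germs of the coordinates of $\mathbf{v}$ are linearly independent over $K(X)$. Then $P(n)\mathbf{v}(n)\neq0$ for some $n_0\leq n<r\deg P+c$, where $c$ does not depend on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{N}\subset K(X)^r$ be a $\phi$-stable subspace of dimension $\rho\geq1$. Let $E$ be a $\rho\times r$ matrix whose rows form a $K[X]$-basis of $\mathcal{N}\cap K[X]^r$. This module is a direct summand of $K[X]^r$, so $E$ has a polynomial right inverse. Hence $E(X+1)M(X)=T(X)E(X)$ for a matrix $T$ which is defined at every integer $n\geq n_0$. The left-hand side has rank $\rho$ at such $n$, so $T(n)$ is invertible. Since $E(n+1)\mathbf{v}(n+1)=T(n)E(n)\mathbf{v}(n)$, the vector $E(n)\mathbf{v}(n)$ vanishes either for all $n\geq n_0$ or for none.

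For part (1), take $\mathcal{N}$ to be the space of all rows whose product with $\mathbf{v}$ is eventually zero. Then $P$ is a polynomial combination of the rows of $E$, and the claim follows.

For part (2), let $\mathcal{N}$ be the span of all the $\phi^jP$. It has basis $P,\dots,\phi^{\rho-1}P$. By the independence assumption, $E(n)\mathbf{v}(n)\neq0$ for all $n\geq n_0$. Let $q$ be the least common denominator of $M$, and let $R$ be the matrix with rows $q(X)\cdots q(X+j-1)\,\phi^jP$ for $0\leq j<\rho$. Its entries are polynomials of degree at most $\deg P+O(1)$. We have $R=UE$ for a square polynomial matrix $U$. The determinant of $U$ divides the maximal minors of $R$, which are not all zero. So $\det U$ is a non-zero polynomial of degree at most $r\deg P+O(1)$.

Now suppose that $n\geq n_0$ and that $P\mathbf{v}$ vanishes at $n,\dots,n+r-1$. Then $U(n)E(n)\mathbf{v}(n)=0$, so $\det U(n)=0$. This can happen for at most $r\deg P+O(1)$ values of $n$.
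\end{proof}

\section{Large prime factors of $Qn+b$}\label{SecDet}

In this section we prove Theorem \ref{ThmB}. Dividing $Q$ and $b$ by their greatest common divisor does not change the large prime factors of $Qn+b$. So until \S\ref{SubAverage} we assume that they are coprime, and we put
\[
L(X)=QX+b,\qquad \alpha=-b/Q,\qquad \Lambda=\log Q+\sum_{p\mid Q}\frac{\log p}{p-1}\ \leq\ 2\log Q .
\]
The integer $N$ is always sufficiently large in terms of all other data, including $Q$ and $b$. In particular $L(2N)<N^2$, and every prime which divides $Q$ or ramifies in $K$ is at most $N$. Implied constants do not depend on $Q$, $b$ or $N$ unless indicated by a subscript.

\subsection{A preliminary count}

For $0\leq n\leq2N$, the integer $L(n)$ has at most one prime factor $p>N$, and this factor is simple. Let $w(n)=\log p$ if it exists, and $w(n)=0$ otherwise.

\begin{lemma}\label{LemCount}
For every set $J$ of consecutive integers in $[0,2N]$, we have $\sum_{n\in J}w(n)=\#J\cdot\Lambda+O(N)$.
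\end{lemma}

\begin{proof}
Stirling's formula gives $\sum_{n\in J}\log L(n)=\#J\log(QN)+O(N)$. A prime dividing $Q$ divides no $L(n)$. For $p\nmid Q$ and $p\leq N$, the exponent of $p$ in $\prod_{n\in J}L(n)$ is $\#J/(p-1)+O(\log N/\log p)$. By the estimates of Chebyshev and Mertens, the primes $p\leq N$ therefore contribute
\[
\#J\Big(\log N-\sum_{p\mid Q}\frac{\log p}{p-1}\Big)+O(N)
\]
to $\sum_{n\in J}\log L(n)$. The lemma follows by subtraction.
\end{proof}

\subsection{The determinant}

Let $u=(u_1,\dots,u_\ell)$ be a tuple of sequences in $K$. For $0\leq n\leq 2N$, put
\[
g_u(n)=\frac{1}{[K:\Q]}\sum_\p\log\# k_\p ,
\]
where the sum is over those $\p$ such that $p>N$, $p\mid L(n)$, and every $u_i(n)$ has positive valuation at $\p$. Note that $0\leq g_u(n)\leq w(n)$. The following proposition is the key estimate of the article.

\begin{proposition}\label{PropDet}
Let $\mathcal{M}$ be a shift-stable $K(X)$-vector space of germs, of finite dimension $r$. Let $u_1,\dots,u_\ell$ be $G$-sequences whose germs are linearly independent elements of $\mathcal{M}$. For every $\eps\in(0,1)$ there is a constant $C$, independent of $Q$ and $b$, such that
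\[
\sum_{0\leq n<N}g_u(n)\leq\Big(1-\frac{\ell}{r}+\eps\Big)N\Lambda+CN .
\]
\end{proposition}

\begin{proof}
Complete $u_1,\dots,u_\ell$ to a basis of $\mathcal{M}$, and write this basis as a column $\mathbf{v}$. For large $n$ we have $\mathbf{v}(n+1)=M(n)\mathbf{v}(n)$, where $M$ is a matrix over $K(X)$. It is invertible, since a non-zero row $P$ with $PM=0$ would give a relation between the coordinates of $\mathbf{v}$. We are therefore in the setting of Lemma \ref{LemZero}(2), for some $n_0\geq 0$ and $c$.

Let $q$ be the least common denominator of $M$, and let $c_1$ be an integer greater than the degrees of $q$ and $qM$. For all but finitely many $Q$, the matrix $M$ is defined and invertible at every point of $\alpha+\Z$. We may assume this, because for the remaining $Q$ the proposition follows from Lemma \ref{LemCount} after increasing $C$. Put
\[
A=\Big\lfloor\frac{\eps N}{4rc_1}\Big\rfloor,\qquad B=\Big\lfloor\frac{N-c}{r}\Big\rfloor-c_1A .
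\]
Then $A$ and $B$ are both of order $N$, and
\begin{equation}\label{EqParam}
r(B+c_1A)+c\leq N,\qquad N+A-\ell B\leq(1-\ell/r+\eps)N .
\end{equation}

\emph{Step 1: a non-zero determinant.} Let $\mathbf{e}_1,\dots,\mathbf{e}_r$ be the standard row vectors. Let $V\subset K(X)^r$ be the $K$-span of the rows $\phi^j\big(\binom{X}{t}\mathbf{e}_i\big)$ with $1\leq i\leq\ell$, $0\leq j<A$ and $0\leq t<B$. Choose a basis of $V$ among these rows, and add to it the $\ell A$ rows
\[
\phi^j(\mathbf{e}_i/L),\qquad 1\leq i\leq\ell,\quad 0\leq j<A .
\]
The resulting family is linearly independent over $K$. Indeed, elements of $V$ have no pole in $\alpha+\Z$, while the only pole of $\phi^j(\mathbf{e}_i/L)$ in $\alpha+\Z$ is at $\alpha-j$. The residues there are the vectors $Q^{-1}\mathbf{e}_iM(\alpha-1)\cdots M(\alpha-j)$, which are independent as $i$ varies.

After multiplication by $\prod_{j<A}q(X+j)L(X+j)$, which has no zero at an integer $n\geq n_0$, every member of the family becomes a polynomial row of degree at most $B+c_1A$. By Lemma \ref{LemZero}(2) and \eqref{EqParam}, the map $P\mapsto(P(n)\mathbf{v}(n))_{n_0\leq n<N}$ is injective on the span of the family. Consider the matrix whose columns are the images of the members of the family. Its entries in the row indexed by $n$ are of the two forms
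\[
\binom{n+j}{t}u_i(n+j)\qquad\text{and}\qquad\frac{u_i(n+j)}{L(n+j)} .
\]
This matrix has a non-zero maximal minor $\Delta$, of size at most $N$, which involves all the columns.

\emph{Step 2: the primes dividing $Q$.} For each place $v$, let $H_v$ be the maximum of $1$ and the $|u_i(n)|_v$ with $n\leq2N$. Then $\sum_v\log H_v=O(N)$. Put
\[
\varrho=\binom{\alpha}{B}^{-1}=\frac{(-Q)^B\,B!}{L(0)L(1)\cdots L(B-1)} .
\]
The polynomial $1-\varrho\binom{X}{B}$ vanishes at $\alpha$, so
\[
\frac{1}{L(X)}-\varrho\,\frac{\binom{X}{B}}{L(X)}
\]
is a polynomial of degree less than $B$. (It is the truncated Mahler expansion of $1/L$.) Hence, without changing $\Delta$, we may replace each of the $\ell A$ columns of the second form by the column with entries $\varrho\binom{n+j}{B}u_i(n+j)/L(n+j)$. The values of $L$ are units at $v\mid Q$, so $|\Delta|_v\leq|\varrho|_v^{\ell A}H_v^N$ at these places. Moreover
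\[
\sum_{v\mid Q}\log|\varrho|_v=\sum_{p\mid Q}\log|Q^BB!|_p=-B\Lambda+O_Q(\log N).
\]

\emph{Step 3: the other places.} Here we use the original entries, and we bound $\sum_v(\log|\Delta|_v-N\log H_v)$ over three sets of places.
\begin{itemize}
\item At the archimedean places the sum is at most $\log N!+N\log 4^N=O(N^2)$.
\item At the places above primes $p\leq N$ with $p\nmid Q$, we use $|L(n+j)|_p^{-1}\leq N^2$. The sum is at most $2N\pi(N)\log N=O(N^2)$.
\item Let $v=\p$ lie above $p>N$. An entry has absolute value at most $H_v$, unless $p\mid L(n+j)$ and $\p$ is not counted in $g_u(n+j)$. In that case it has absolute value at most $H_v|p|_v^{-1}$. Bounding $\Delta$ row by row, and using $w\geq g_u$ to include the unused rows, we see that the sum is at most $\sum_{j<A}\sum_{n<N}(w-g_u)(n+j)$.
\end{itemize}

\emph{Step 4: conclusion.} The product formula for $\Delta$ gives
\[
\ell AB\Lambda\leq\sum_{0\leq j<A}\ \sum_{0\leq n<N}(w-g_u)(n+j)+O(N^2).
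\]
For each $j<A$, Lemma \ref{LemCount} shows that
\[
\sum_{n<N}w(n+j)=N\Lambda+O(N),\qquad \sum_{n<N}g_u(n+j)\geq\sum_{n<N}g_u(n)-A\Lambda-O(N).
\]
Dividing by $A$, we obtain $\sum_{n<N}g_u(n)\leq(N+A-\ell B)\Lambda+O(N)$. We conclude by \eqref{EqParam}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}

Let $\mathcal{M}_k$ be the $K(X)$-span of the germs of the products of at most $k$ shifts of $a$. This space is shift-stable, and its dimension $r_k$ is at most polynomial in $k$. Given $\eta\in(0,1)$, we can therefore fix $k\geq1$ with $r_{k-1}\geq(1-\eta)r_k$. Choose a basis $m_1,\dots,m_\ell$ of $\mathcal{M}_{k-1}$ consisting of such products, and put $u_i=a\,m_i\in\mathcal{M}_k$. The $m_i$ and the $u_i$ are $G$-sequences.

The $u_i$ are linearly independent. Indeed, suppose that $x\in\mathcal{M}_{k-1}$ satisfies $ax=0$. Since $a$ is non-degenerate, $x$ vanishes on a set of density one, and hence on arbitrarily long intervals. But $x$ is $P$-recursive, so it is eventually zero. Proposition \ref{PropDet} now gives
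\[
\sum_{n<N}g_u(n)\leq2\eta N\Lambda+O(N).
\]

Consider a pair $(n,p)$ occurring in the sum in Theorem \ref{ThmB}. Each $p>N$ occurs for at most one $n<N$. Call $p$ exceptional if some $a_{n'}$ or $m_i(n')$ with $n'<N$ is not integral at a prime above $p$. By the height condition in Definition \ref{DefG}, the exceptional primes contribute $O(N)$. If $p$ is not exceptional, then $a_n$ has positive valuation at some $\p\mid p$, and so does every $u_i(n)$. In this case $\log p\leq[K:\Q]\,g_u(n)$. The whole sum is therefore at most $4\eta[K:\Q]N\log Q+O(N)$, and we take $\eta$ small enough. \qed

\subsection{Averaging over $b$}\label{SubAverage}

We now fix the prime and let $b$ vary. This gives the form of Theorem \ref{ThmB} that is used in the next section.

\begin{proposition}\label{PropMany}
Let $a$ be a non-degenerate $G$-sequence, let $I\subset(0,\infty)$ be a non-empty open interval, let $e\geq1$ be an integer, and let $\kappa,\eps>0$. Let $Q$ be a sufficiently large multiple of $e$ and let $b_0$ be any integer. Then for all $p$ outside a set of upper logarithmic density at most $\eps$, there are at least $Q^{1-\eps}$ integers $b\in QI$ with $b\equiv b_0\pmod e$ which have the following property: there is an integer $0\leq t\leq\kappa p$ such that $p\mid Qt+b$ and $a_t$ is a $p$-unit.
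\end{proposition}

\begin{proof}
We may assume that $|I|<1$, $\kappa\leq1/4$ and $\eps\leq1/2$, and that $p$ is large in terms of $Q$. Let $T(p)$ be the set of integers $m$ such that
\[
Q^{1-\eps}\leq m\leq\kappa Q,\qquad mp\equiv b_0 \pmod e,\qquad mp/Q\in I+\Z .
\]
For $m\in T(p)$ we can write $mp=Qt+b$ uniquely with $b\in QI$. Then $0\leq t\leq\kappa p$ and $b\equiv b_0\pmod e$, and distinct $m$ give distinct $b$. Let $Z(p)\subset T(p)$ be the subset on which $a_t$ is not a $p$-unit. As every $m\in T(p)$ is at least $Q^{1-\eps}$, it suffices to show that the sum of $1/m$ over $T(p)\setminus Z(p)$ is at least $1$.

We first bound the sum over $T(p)$ from below. Fix a real trigonometric polynomial, of degree $k_0$ say, which lies below the indicator function of $I+\Z$ and has mean at least $|I|/2$. Suppose that $kep/Q$ is at distance at least $Q^{-1/2}$ from $\Z$ for all $1\leq k\leq k_0$. By partial summation, the sum of $m^{-1}\exp(2\pi i\,kmp/Q)$ over a class modulo $e$ in $[Q^{1-\eps},\kappa Q]$ is then $O(Q^{1/2}Q^{\eps-1})=O(1)$. It follows that, for large $Q$,
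\[
\sum_{m\in T(p)}\frac1m\geq\frac{\eps|I|}{2e}\log Q-O(1)\geq\gamma\log Q,\qquad\text{where }\gamma=\frac{\eps|I|}{4e}.
\]
The excluded primes lie in $O(Q^{1/2})$ classes modulo $Q$. For large $Q$ they have density at most $\eps/2$.

We now bound the sum over $Z(p)$ on average. Put $\eta=\eps\gamma/36$ and
\[
S(N)=\sum_{p>N}\log p\cdot\#\{m\in Z(p):mp\leq QN\}.
\]
A pair $(p,m)$ counted here has $t<N$, and it is determined by $(b,t,p)$. There are at most $2Q$ integers in $QI$. Applying Theorem \ref{ThmB} to each of them, we get $S(N)\leq2Q(\eta\log Q+C+1)N$ for large $N$, where $C$ does not depend on $Q$.

In the sum $\sum_{N\leq x}S(N)/(N(N+1))$, a pair $(p,m)$ with $p\leq x$ and $m\in Z(p)$ contributes
\[
\log p\,\Big(\frac{1}{\lceil mp/Q\rceil}-\frac1p\Big)\geq\frac{Q}{4m}\cdot\frac{\log p}{p}.
\]
Hence, for large $Q$,
\[
\limsup_{x\to\infty}\frac1{\log x}\sum_{p\leq x}\frac{\log p}{p}\sum_{m\in Z(p)}\frac1m\leq8(\eta\log Q+C+1)\leq9\eta\log Q .
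\]
The primes with $\sum_{m\in Z(p)}1/m>\frac{\gamma}{2}\log Q$ therefore have upper logarithmic density at most $18\eta/\gamma=\eps/2$. For all remaining primes, the sum over $T(p)\setminus Z(p)$ is at least $\frac{\gamma}{2}\log Q\geq1$.
\end{proof}

\section{Solutions of recurrences in characteristic $p$}\label{SecModp}

Proposition \ref{PropMany} concerns a single sequence in characteristic zero. In this section we extend it to all solutions of a recurrence modulo $\p$, uniformly in their initial values.

\subsection{The statement}

Consider a recurrence
\begin{equation}\label{EqRec}
q_0(n)x_n+q_1(n)x_{n+1}+\dots+q_r(n)x_{n+r}=0,\qquad q_j\in K[X],\quad q_0q_r\neq0 .
\end{equation}
We allow the index $n$ to run through any class $\beta+\Z$ with $\beta\in\Q$.

\begin{definition}\label{DefGRec}
We call \eqref{EqRec} a \emph{$G$-recurrence} if:
\begin{enumerate}
\item all roots of $q_0q_r$ are rational;
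\item for every $\beta\in\Q$, every solution $(x_{\beta+n})_{n\geq0}$ in $K$ is a $G$-sequence;
\item for every $\beta\in\Q$, the only finitely supported solution on $\beta+\Z$ is zero.
\end{enumerate}
A \emph{solution modulo $\p$} is a sequence $(h_n)_{n\in\Z}$ in a $k_\p$-vector space which satisfies the reduction of \eqref{EqRec} for all $n$, and whose support is invariant under $n\mapsto n+p$.
\end{definition}

\begin{theorem}\label{ThmModp}
Fix a $G$-recurrence, a non-empty open interval $I\subset(0,1)$, and $\eps>0$. For every sufficiently large $Q$ there is a set $S_Q$ of primes with $\dens(S_Q)\leq\eps$ such that the following holds. If $p\notin S_Q$, $\p\mid p$, and $h$ is a non-zero solution modulo $\p$, then there are at least $Q^{1-\eps}$ integers $b\in QI$ such that $h_n\neq0$ for $n\equiv-b/Q\pmod p$.
\end{theorem}

The proof occupies the rest of this section. If $r=0$, then conditions (1) and (3) force $q_0$ to be constant, and there is no non-zero solution modulo almost all $\p$. So we assume that $r\geq1$.

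\subsection{Locating a solution}

In each class modulo $\Z$ which contains a root of $q_0q_r$, choose a positive rational number larger than all the roots. Let $\mathcal{B}$ be the set of these numbers; if there are no roots, put $\mathcal{B}=\{1\}$. Let $e$ be a common denominator of $\mathcal{B}$.

\begin{lemma}\label{LemLocate}
For almost all $\p$ and every non-zero solution $h$ modulo $\p$, there exist $\beta\in\mathcal{B}$, an integer $\nu\equiv\beta\pmod p$, and $1\leq i\leq r$ such that $h_{\nu+i}\neq0$.
\end{lemma}

\begin{proof}
Choose an integer $c\geq1$ such that every root of $q_0q_r$ has the form $\beta-j$ with $\beta\in\mathcal{B}$ and $j$ an integer in $(0,c)$. Call an integer \emph{marked} if it is congruent modulo $p$ to an element of $\mathcal{B}$. For almost all $\p$, distinct marked integers are more than $c+r$ apart, and $q_r(n)$ is a unit at $\p$ unless $\nu-c<n<\nu$ for some marked $\nu$.

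Suppose that $h$ vanishes at the $r$ integers following each marked integer. By the recurrence, it then vanishes outside the windows $(\nu-c,\nu]$ with $\nu$ marked. Take a window on which $h$ is non-zero, with $\nu\equiv\beta$. It is bordered by at least $r$ zeros on each side, so the restriction of $h$ to it, extended by zero, still satisfies the recurrence.

We have found a non-zero solution modulo $\p$ of the finite linear system which describes the solutions of \eqref{EqRec} supported in $\{\beta-c+1,\dots,\beta\}$. By condition (3), the matrix of this system has full column rank over $K$, and hence modulo almost all $\p$. This is a contradiction.
\end{proof}

\subsection{Eliminating the initial values}\label{SubElim}

Fix $\beta\in\mathcal{B}$ and $1\leq i\leq r$. Define vectors $\mathbf{u}(n)\in K^r$ for $n\geq1$ by taking $\mathbf{u}(1),\dots,\mathbf{u}(r)$ to be the standard basis and imposing
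\[
\sum_{j=0}^rq_j(\beta+n)\,\mathbf{u}(n+j)=0 .
\]
Their coordinates are $G$-sequences by condition (2). By the choice of $\beta$, the tuple $(\mathbf{u}(n),\dots,\mathbf{u}(n+r-1))$ satisfies a first-order system whose matrix is defined and invertible at every integer $n\geq1$. This property is preserved under restriction to arithmetic progressions and under tensor products, so Lemma \ref{LemZero}(1) applies to all the sequences considered below.

Let $\mathcal{J}=1+e\Z_{\geq0}$, and let $W\subset K^r$ be the span of the $\mathbf{u}(n)$ for $n\in i\mathcal{J}$. Note that $i\mathcal{J}$ is stable under multiplication by $\mathcal{J}$. Write $I=(\tau_1,\tau_2)$.

\begin{lemma}\label{LemWindow}
There exist $j_1<\dots<j_\rho$ in $\mathcal{J}$ such that the $\mathbf{u}(ij_k)$ form a basis of $W$ and $j_\rho/j_1<(\beta+\tau_2)/(\beta+\tau_1)$.
\end{lemma}

\begin{proof}
The coordinates of $\mathbf{z}(t)=\mathbf{u}(i+iet)$ are $P$-recursive, so they satisfy a common recurrence, of order $r'$ say. For large $t$, the span of $\mathbf{z}(t),\dots,\mathbf{z}(t+r'-1)$ therefore contains all later terms. A linear form which kills all later terms kills every $\mathbf{z}(t')$ with $t'\geq0$, by Lemma \ref{LemZero}(1). So these $r'$ vectors span $W$. We extract a basis from them, with $t$ large enough for the required inequality to hold.
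\end{proof}

The inequality in Lemma \ref{LemWindow} shows that there is a non-empty open interval $I'$ of negative real numbers such that
\begin{equation}\label{EqInterval}
-(\beta+j_kx)\in I\qquad\text{for all }x\in I'\text{ and }1\leq k\leq\rho .
\end{equation}

For $n\in i\mathcal{J}$, let $D(n)$ be the determinant of the vectors $\mathbf{u}(j_1n),\dots,\mathbf{u}(j_\rho n)\in W$ with respect to the basis in Lemma \ref{LemWindow}. This is a $G$-sequence on the progression $i\mathcal{J}$, and $D(i)=1$. By Lemma \ref{LemZero}(1) it is not eventually zero. By Theorem \ref{ThmBM}, there is a progression $n_1+\mu\Z_{\geq0}\subset i\mathcal{J}$ such that
\[
a_t=D(n_1+\mu t)
\]
is a non-degenerate $G$-sequence. None of these choices depends on $Q$ or $\p$.

\begin{lemma}\label{LemDetect}
There is a constant $\kappa>0$ such that the following holds for almost all $\p$. Let $h$ be a solution modulo $\p$, and let $\nu\equiv\beta\pmod p$ be an integer with $h_{\nu+i}\neq0$. If $0\leq t\leq\kappa p$ and $a_t$ is a $p$-unit, then $h_{\nu+j_k(n_1+\mu t)}\neq0$ for some $k$.
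\end{lemma}

\begin{proof}
By condition (1), $q_r(\beta+n)$ is a fixed constant times a product of positive integers of size $O(n)$. So there is a $\kappa_0>0$ such that, for almost all $\p$, it is a unit at $\p$ for $1\leq n\leq\kappa_0p$. In this range $\mathbf{u}(n)$ is integral at $\p$, and $h_{\nu+n}=\lambda(\mathbf{u}(n)\bmod\p)$. Here $\lambda$ is the linear map which sends the standard basis to $h_{\nu+1},\dots,h_{\nu+r}$.

Put $\kappa=\kappa_0/(2\mu j_\rho)$ and $n=n_1+\mu t$. For large $p$ we have $j_kn\leq\kappa_0p$ for all $k$. The coordinates on $W$ in our basis are given by fixed linear forms on $K^r$, which are integral at almost all $\p$. Since $D(n)$ is a unit, Cramer's rule expresses $\mathbf{u}(i)\in W$ as a combination of the $\mathbf{u}(j_kn)$ with coefficients integral at $\p$. As $\lambda$ does not kill $\mathbf{u}(i)$, it cannot kill all the $\mathbf{u}(j_kn)$.
\end{proof}

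\subsection{Proof of Theorem \ref{ThmModp}}

We may assume that $\eps<1$. Put $\eps'=\eps/(2r\,\#\mathcal{B})$. For each pair $(\beta,i)$, we apply Proposition \ref{PropMany} to the sequence $a$ of \S\ref{SubElim}, with the constants $\kappa$ and $\eps'$, the interval $(n_1-I')/\mu$, the modulus $Q'=e\mu Q$, and $b_0=eQ\beta$. Let $S_Q$ be the union of the resulting exceptional sets, the primes dividing the moduli $Q'$, and the finitely many primes excluded above. Then $\dens(S_Q)\leq\eps$.

Let $p\notin S_Q$, let $h$ be a non-zero solution modulo $\p$, and choose $\beta,\nu,i$ as in Lemma \ref{LemLocate}. Proposition \ref{PropMany} provides at least $Q^{1-\eps'}$ pairs $(b',t)$ with distinct $b'$. For each of them, put
\[
x=n_1-\frac{b'}{eQ}.
\]
Then $x\in I'$ and $x\equiv n_1+\mu t\pmod p$. The congruence $b'\equiv eQ\beta\pmod e$ shows that $Q(x+\beta)\in\Z$. Since $j_k\equiv1\pmod e$, the numbers
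\[
b_k=-Q(\beta+j_kx)=Q(j_k-1)\beta-j_kQ(x+\beta)
\]
are integers, and they lie in $QI$ by \eqref{EqInterval}. We have $\nu+j_k(n_1+\mu t)\equiv-b_k/Q\pmod p$. So by Lemma \ref{LemDetect}, at least one $b_k$ has the required property. A given integer arises as some $b_k$ from at most $\rho\leq r$ values of $x$. We obtain at least $Q^{1-\eps'}/r$ suitable integers, and this exceeds $Q^{1-\eps}$ for large $Q$. \qed

\section{The Picard--Fuchs recurrence}\label{SecPF}

In this final section we show that the forms $\Car(f^n\omega)$ satisfy a $G$-recurrence, and we deduce Theorem \ref{ThmMain}. We assume that $f$ is a morphism and that $\omega$ is admissible on $I$.

\subsection{The recurrence}

By admissibility, $\omega$ is regular outside the fibres over $0$ and $\infty$. So $\xi$ is a regular form on the generic fibre, and it defines a class in $H^{d-1}_{\mathrm{dR}}$ of this fibre. Put $\theta=s\,d/ds$, and let
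\[
\mathcal{L}=\sum_{j=0}^rs^jP_j(\theta),\qquad P_j\in K[X],\quad P_0P_r\neq0,
\]
be an operator of minimal order which kills this class under the Gauss--Manin connection. By minimality, the local solutions of $\mathcal{L}$ are exactly the periods $\int_\gamma\xi$, where $\gamma$ is a flat family of complex homology classes.

Put $q_j(X)=P_j(-X-j)$. For a formal series indexed by a class $\beta+\Z$, we have
\begin{equation}\label{EqMellin}
\mathcal{L}\Big(\sum_nx_ns^{-n}\Big)=\sum_n\Big(\sum_{j=0}^rq_j(n)x_{n+j}\Big)s^{-n}.
\end{equation}

We use the following standard properties of $G$-operators (see \cite[Chapters IV--V]{AndreBook} and \cite[\S 3]{AndreGevrey}).
\begin{itemize}
\item Picard--Fuchs operators over number fields are $G$-operators, and so is $\theta+c$ for $c\in\Q$. A product of $G$-operators is a $G$-operator.
\item A $G$-operator is Fuchsian with rational exponents. Each of its solutions in $s^{-\beta}K[[1/s]]$ is $s^{-\beta}$ times a $G$-function of $1/s$.
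\end{itemize}

\begin{proposition}\label{PropPF}
The polynomials $q_0,\dots,q_r$ define a $G$-recurrence.
\end{proposition}

\begin{proof}
The polynomials $P_0$ and $P_r$ are, up to the sign of the variable, the indicial polynomials of $\mathcal{L}$ at $0$ and $\infty$. This gives condition (1) of Definition \ref{DefGRec}.

For condition (2), let $(x_{\beta+n})_{n\geq0}$ be a solution and put $g=\sum_{n\geq0}x_{\beta+n}s^{-\beta-n}$. By \eqref{EqMellin}, $\mathcal{L}g$ is a linear combination of the $s^{j-\beta}$ with $1\leq j\leq r$. So $g$ is killed by the $G$-operator $\prod_{j=1}^r(\theta+\beta-j)\cdot\mathcal{L}$, and its coefficients form a $G$-sequence.

For condition (3), a non-zero finitely supported solution would give a period $\varpi(s)$ which is a non-zero finite sum of monomials $c_as^a$ with $a\in\Q$. Choose a closed sector $\Sigma\subset\C^\times$ of positive angle, running from $0$ to $\infty$, which contains no critical value of $f$. By Schmid's estimates \cite[Theorem 6.6]{Schmid}, the Hodge norm of a flat class on $\Sigma$ is bounded by a constant times a power of $1+|\log|s||$. Hence
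\[
|\varpi(s)|\ll(1+|\log|s||)^{k}\,\|\xi\|_s\qquad(s\in\Sigma)
\]
for some $k$, where $\|\xi\|_s$ is the $L^2$-norm of $\xi$ on the fibre over $s$. By Fubini's theorem, admissibility says that $|s|^{-2\tau}\|\xi\|_s^2$ is integrable against $|ds/s|^2$ for all $\tau\in I$. As $I$ is open, we can absorb the logarithms, and we find that
\[
\int_\Sigma|s|^{-2\tau}|\varpi(s)|^2\,\Big|\frac{ds}{s}\Big|^2<\infty\qquad(\tau\in I).
\]
Convergence at $0$ forces the smallest exponent of $\varpi$ to be greater than $\tau$. Convergence at $\infty$ forces the largest exponent to be less than $\tau$. This is impossible.
\end{proof}

\subsection{Reduction modulo $\p$}

We let $c\in k_\p$ act on the target of the Cartier operator by multiplication by $c^{1/p}$, so that $\Car$ becomes $k_\p$-linear.

\begin{lemma}\label{LemSolution}
For almost all $\p$, the sequence $h_n=\Car(f^n\omega)$ is a solution modulo $\p$ of the recurrence defined by $q_0,\dots,q_r$.
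\end{lemma}

\begin{proof}
Let $F$ be the function field of $Y_\p$. For almost all $\p$ we have $df\neq0$, and the relation $\mathcal{L}\xi=0$ holds in $H^{d-1}_{\mathrm{dR}}(F/k_\p(s))$. Consider the map
\[
\iota\colon H^{d-1}_{\mathrm{dR}}(F/k_\p(s))\longrightarrow H^d_{\mathrm{dR}}(F/k_\p),\qquad \eta\longmapsto\frac{df}{f}\wedge\eta .
\]
The Gauss--Manin connection is characterised by $d\eta=\frac{df}{f}\wedge\theta\eta$, so $\iota$ kills the image of $\theta$. Since $s^n\theta=(\theta-n)s^n$, it follows that $\iota(s^nP(\theta)\xi)=P(-n)\,\iota(s^n\xi)$ for every polynomial $P$. Therefore
\[
0=\iota(s^n\mathcal{L}\xi)=\sum_{j=0}^rq_j(n)\,[f^{n+j}\omega]\qquad\text{for all }n\in\Z .
\]
The Cartier operator kills exact forms, so $h$ satisfies the recurrence. Its support is invariant under $n\mapsto n+p$ because $h_{n+p}=fh_n$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

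By Proposition \ref{PropPF}, we can apply Theorem \ref{ThmModp} to the Picard--Fuchs recurrence and the interval $I$. Add to the resulting set $S_Q$ the finitely many primes excluded in Lemmas \ref{LemRank} and \ref{LemSolution}. Let $p\notin S_Q$, and let $\p\mid p$ be unobstructed for $\omega$. Then $h_n=\Car(f^n\omega)$ is a non-zero solution modulo $\p$. So there are at least $Q^{1-\eps}$ integers $b\in QI$ such that $\Car(f^n\omega)\neq0$ for $n\equiv-b/Q\pmod p$. Lemma \ref{LemRank} gives $\hw_\p(Y_Q)\geq Q^{1-\eps}$. \qed

\begin{thebibliography}{WYZ26}

\bibitem[And89]{AndreBook} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem[And00]{AndreGevrey} Y.~Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique, I}, Ann. of Math. \textbf{151} (2000), 705--740.

\bibitem[Bac26]{Bachmann} Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

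\bibitem[B\'ez89]{Bezivin} J.-P.~B\'ezivin, \emph{Une g\'en\'eralisation du th\'eor\`eme de Skolem--Mahler--Lech}, Quart. J. Math. Oxford \textbf{40} (1989), 133--138.

\bibitem[BZ09]{BZ} F.~Bogomolov and Yu.~Zarhin, \emph{Ordinary reduction of K3 surfaces}, Cent. Eur. J. Math. \textbf{7} (2009), 206--213.

\bibitem[Bou01]{Bouw} I.~Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001), 295--322.

\bibitem[CDT24]{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem[Del74]{Deligne} P.~Deligne, \emph{La conjecture de Weil, I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[DK98]{DvdK} J.~J.~Duistermaat and W.~van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. \textbf{9} (1998), 221--231.

\bibitem[Elk07]{Elkin} A.~Elkin, \emph{The rank of the Cartier operator on cyclic covers of the projective line}, arXiv:0708.0431.

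\bibitem[GPR23]{GPR} A.~Graham, V.~Pilloni and J.~Rodrigues Jacinto, \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, arXiv preprint, 2023.

\bibitem[Kat72]{Katz} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Mat26]{Matsusaka} Matsusaka, \emph{One of the numbers $Z_{\mathcal{A}}(3)$ and $Z_{\mathcal{A}}(5)$ is non-zero}, arXiv:2611.36287.

\bibitem[Met00]{Methfessel} C.~Methfessel, \emph{On the zeros of recurrence sequences with non-constant coefficients}, Arch. Math. \textbf{74} (2000), 201--206.

\bibitem[MS11]{MS} M.~Musta\c{t}\u{a} and V.~Srinivas, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. \textbf{204} (2011), 125--157.

\bibitem[Ogu82]{Ogus} A.~Ogus, \emph{Hodge cycles and crystalline cohomology}, in Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.

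\bibitem[vdP88]{vdP} A.~J.~van der Poorten, \emph{Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles}, C. R. Acad. Sci. Paris \textbf{306} (1988), 97--102.

\bibitem[Sch73]{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Shi89]{Shid} A.~B.~Shidlovskii, \emph{Transcendental numbers}, de Gruyter, 1989.

\bibitem[WYZ26]{WYZ} H.~Wang, S.~Yi and B.~Zhang, \emph{A positive proportion of primes are ordinary for Ramanujan's discriminant}, arXiv:2612.16169.

\end{thebibliography}

\end{document}
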